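\documentclass[11pt]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Linear dimensions of finite metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A metric on $n$ points has a tight span of dimension at most $n/2$, and it embeds isometrically in a normed space of dimension $n-1$. We ask how far the second number can be lowered if the norm may be tailored to the metric. The best lower bound previously known was about $2n/3$. We show that the answer is $n-o(n)$, even for generic metrics. Consequently, a normed space of dimension $k$ can contain all $n$-point metrics only if $n\le k+o(k)$.
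\end{abstract}

\maketitle

\section{Introduction}

Let $d$ be a metric on $[n]=\{1,\ldots,n\}$. There are two standard ways of placing $d$ in a geometric object, and each gives a notion of dimension. The first is the tight span of Isbell~\cite{Isb} and Dress~\cite{Dress}, the complex of bounded faces of
\[
P_d=\{x\in\RR^n \mid x_i+x_j\ge d_{ij}\text{ for all }i,j\}
\]
with the supremum metric. Call $d$ \emph{generic} if it lies in an open cell of the metric fan of Sturmfels and Yu~\cite{SY}. Develin~\cite{Dev} proved that the tight span of a generic metric has dimension between $\lceil n/3\rceil$ and $\lfloor n/2\rfloor$, and that both extremes occur. The second way is to use a normed space.

\begin{defn}
The \emph{linear dimension} $k(d)$ is the least dimension of a real normed space containing an isometric copy of $d$. We write $k(n)$ for its maximum over all metrics on $n$ points.
\end{defn}

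The norm is allowed to depend on $d$. Fr\'echet's embedding in $\ell_\infty^{n-1}$ gives $k(n)\le n-1$. Wolfe~\cite{Wol} improved this to $n-2$ for $n\ge4$, and Petrov, Stolyarov and Zatitskiy~\cite{PSZ} to $n-c$ for any fixed $c$ and large $n$, still using the supremum norm.

For that particular norm the first-order behavior is understood. Witsenhausen~\cite{Wit} showed that $\lfloor 2n/3\rfloor$ coordinates may be needed, and Ball~\cite{Ball} raised this to $n-O(n^{3/4})$. Ball's argument, applied to the graphs of R\"odl and Ruci\'nski~\cite{RR}, gives $n-O(\log n)$. It rests on the fact that in $\ell_\infty^k$ every distance is attained by one of only $k$ functionals. A general norm has as many functionals as one likes, and only their span is limited.

For general norms, the best lower bound we know of is about $2n/3$; see Averkov and D\"uvelmeyer~\cite{AD} and the closing remark of~\cite{PSZ}, where the comparison with $\ell_\infty$ is posed as a problem. This value comes from disjoint triples with distance $2$ inside a triple and $1$ between triples, the same configuration that gives the value $n/3$ in~\cite{Dev}. The counting methods of Arias-de-Reyna and Rodr\'iguez-Piazza~\cite{AR} and Matou\v{s}ek~\cite{Mat} tolerate distortion, but give at most a small multiple of $n$.

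In this paper we determine $k(n)$ to first order.

\begin{thm}\label{mainthm}
We have $k(n)=n-o(n)$. More precisely, for every $\eta>0$ and all sufficiently large $n$ there is a metric on $n$ points with linear dimension at least $(1-\eta)n$. Its distances can be taken to be integers bounded in terms of $\eta$ alone.
\end{thm}

Averkov and D\"uvelmeyer define the \emph{metric capacity} of a normed space to be the largest $n$ such that it contains every $n$-point metric. They place the largest capacity in dimension $k$ between $k+2$ and $\lfloor 3k/2\rfloor+1$. Theorem~\ref{mainthm} settles this question asymptotically as well.

\begin{cor}\label{maincor}
\emph{(a)} The largest metric capacity of a $k$-dimensional normed space is $k+o(k)$.

\emph{(b)} There are generic metrics on $n$ points with linear dimension $n-o(n)$. Their tight spans have dimension at most $n/2$, but embed isometrically in no normed space of dimension less than $n-o(n)$.
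\end{cor}

The proof bounds the rank of a matrix in which most of the nonzero entries are chosen by an adversary. We first show that $s$ points, together with many extra points from their polyhedron $P_d$, can force rank $s-o(s)$. We then share the extra points among many such configurations, so that each contributes nearly a full dimension. Finally we stack the result at increasing scales, so that almost every point plays both roles.

Some of the tools are adapted from elsewhere. Proposition~\ref{global} is a finite form of the easy inequality in L\"uck's approximation theorem~\cite{Luck}. We verify its hypothesis by cutting a linear dependence along an edge of a tree, in the spirit of Friedman's sheaves on graphs~\cite{Fri} and of work on the rank of tree-like matrices~\cite{BLS}. The sharing scheme is a Tanner code~\cite{Tan}, built by the deletion method of Erd\H{o}s~\cite{Erd}.

\section{Linear Algebra}

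We begin by removing the norm from the problem. A function $f$ on $[n]$ \emph{attains} the pair $ij$ if it is $1$-Lipschitz for $d$ and $f(i)-f(j)=d_{ij}$.

\begin{prop}\label{functions}
The number $k(d)+1$ is the least dimension of a subspace $F\sub\RR^n$ that contains the constants and, for every pair, a function attaining it. For each $k$, the condition $k(d)\le k$ is closed in the set of metrics on $[n]$.
\end{prop}

\begin{proof}
Given an isometric embedding in a $k$-dimensional normed space, let $F$ consist of the restrictions of the affine functions. By the Hahn--Banach theorem, every pair is attained in $F$. Conversely, let $f_{ij}\in F$ attain $ij$, normalized by $f_{ij}(1)=0$. Then $x\mapsto(f_{ij}(x))_{ij}$ is isometric for the supremum norm, and its image spans a space of dimension at most $\dim F-1$.

For the last statement, take a convergent sequence of metrics with $k(d)\le k$. Along a subsequence, the spaces $F$ have constant dimension and converge, as do the normalized functions $f_{ij}$. The limits serve for the limit metric.
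\end{proof}

From now on $\|\cdot\|$ and $\dist$ are Euclidean, and $\|\cdot\|_1$ is the $\ell_1$-norm. We will bound $\dim W$ from below by finding many sparse vectors close to $W$. The next proposition says that their independence need only be checked locally, provided the check is quantitative.

Given vectors $b_1,\ldots,b_N$, call two indices \emph{neighbors} if they are equal or if the supports of the corresponding vectors meet. A \emph{step} is a move from an index to a neighbor.

\begin{prop}\label{global}
For all $K,\Delta,C\ge1$ and $\eta>0$ there are an integer $r\ge1$ and $\eps>0$ with the following property. Let $W$ be a subspace of a coordinate space, and let $b_1,\ldots,b_N$ be vectors with $\|b_x\|\le K$ and $\dist(b_x,W)\le\eps$, such that each index has at most $\Delta$ neighbors. Suppose that
\begin{equation}\label{local}
|z_x|\le C\Bigl(\Bigl\|\sum_t z_tb_t\Bigr\|+\eps\|z\|_1\Bigr)
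\end{equation}
for every index $x$ and every $z\in\RR^N$ supported within $r$ steps of $x$. Then $\dim W\ge(1-\eta)N$.
\end{prop}

\begin{proof}
Let $B$ be the matrix with columns $b_x$, and put $\Lambda=\Delta K^2$ and $A=B^TB/\Lambda$. The eigenvalues of $A$ lie in $[0,1]$. The vector $z=(1-A)^re_x$ is supported within $r$ steps of $x$, and $\|z\|_1\le\Delta^r$. Since $\lambda(1-\lambda)^{2r}\le1/r$ on $[0,1]$, we also have $\|Bz\|^2\le\Lambda/r$. Summing \eqref{local} over $x$ gives
\[
\tr(1-A)^r\le NC\bigl(\sqrt{\Lambda/r}+\eps\Delta^r\bigr).
\]

Let $P$ be the orthogonal projection onto $W$, and let $y_1,\ldots,y_m$ be an orthonormal basis of $\ker PB$, so that $m\ge N-\dim W$. Then
\[
\sum_a\|By_a\|^2=\sum_a\|(1-P)By_a\|^2\le\sum_x\|(1-P)b_x\|^2\le N\eps^2 .
\]
The matrix $(1-A)^r$ dominates both $0$ and $1-rA$ in the positive semidefinite order, so
\[
\tr(1-A)^r\ge\sum_a\langle(1-rA)y_a,y_a\rangle\ge m-rN\eps^2 .
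\]
Therefore $N-\dim W\le N\bigl(C\sqrt{\Lambda/r}+C\eps\Delta^r+r\eps^2\bigr)$. Choose $r$ large and then $\eps$ small.
\end{proof}

Deleting a set of coordinates lowers $\dim W$ if $W$ contains vectors supported on that set. We need a version of this for vectors that are merely close to $W$.

\begin{prop}\label{delete}
Let $W$ be a subspace of a coordinate space, and let $R$ be the map deleting some of the coordinates. Suppose $x_1,\ldots,x_m$ are orthonormal, with $Rx_a=0$ and $\dist(x_a,W)\le\theta$, where $0<\theta<1$. Then the range of $R$ has a subspace $W'$ with $\dim W'\le\dim W-(1-2\theta)m$ such that, for every vector $w$,
\[
\dist(Rw,W')\le\dist(w,W)+\sqrt\theta\,\|w\|.
\]
\end{prop}

\begin{proof}
Split $W=W_0\oplus W_1$ according to whether the singular values of $R|_W$ are at most $\sqrt\theta$ or greater. Let $P_0$, $P_1$ and $P=P_0+P_1$ be the orthogonal projections, and put $W'=RW_1$. The distance estimate follows from $Rw=RP_1w+RP_0w+R(1-P)w$.

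Since $RW_0$ is orthogonal to $RW_1$, we have
\[
\sqrt\theta\,\|P_1x_a\|\le\|RPx_a\|=\|R(x_a-Px_a)\|\le\theta .
\]
Hence $\|P_0x_a\|^2\ge1-\theta-\theta^2\ge1-2\theta$, and $\dim W_0=\tr P_0\ge(1-2\theta)m$.
\end{proof}

\section{Probes}

Let $H=(V,E)$ be a graph with $s$ vertices, and consider the metric on $V$ that is $2$ on edges and $1$ on other pairs. The vector $(1,\ldots,1)$ lies in the polyhedron of this metric, and its tight inequalities are the edges of $H$. The feasible directions there are the vectors $u$ with $u(i)+u(j)\ge0$ for every edge $ij$. For an independent set $I$, let $\partial I$ be the set of vertices adjacent to $I$, and put
\[
u_I=-1\text{ on }I,\qquad u_I=1\text{ on }\partial I,\qquad u_I=0\text{ elsewhere.}
\]
This is a feasible direction. Imagine an extra point displaced from $(1,\ldots,1)$ in the direction $u_I$. If a function attains an edge of $H$, then its value at the extra point is confined to an interval. The following definition records these values.

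We regard an element of $\RR^E$ as a function on directed edges with $w(j,i)=-w(i,j)$, each edge counting as one coordinate.

\begin{defn}
A \emph{system of probes} on $H$ consists of a vector $w_I\in\RR^E$ for each independent set $I$, such that for every directed edge $(i,j)$:
\begin{enumerate}
\item[(P1)] $-u_I(i)\le w_I(i,j)\le u_I(j)$;
\item[(P2)] $|w_I(i,j)-w_{I'}(i,j)|\le4/3$ whenever no edge joins $I$ to $I'$.
\end{enumerate}
\end{defn}

By (P1), the entries of $w_I$ lie in $[-1,1]$, we have $w_I(i,j)=1$ for $i\in I$, and $w_I$ vanishes on edges that miss $I\cup\partial I$. The entries on edges leaving $\partial I$ are only bounded, and these are usually the large majority.

If $S$ is a vertex cover, we can choose an endpoint $i\in S$ of each edge and set $w_I(i,j)=-u_I(i)$. This system spans a space of dimension at most $|S|$. So we must use graphs with no large independent set. We will show that for such graphs, when the girth is large, every system of probes has nearly full rank.

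Fix an integer $L\ge4$, and assume that $H$ has girth greater than $2L$. A set of vertices is \emph{small} if it is connected and has at most $L$ elements. Given a system of probes, call a directed edge $(i,j)$ \emph{tame} if $w_I(i,j)\ge-2/3$ whenever $I\cup\{i\}$ lies in a small set not containing $j$.

\begin{prop}\label{tame}
Every edge is tame in at least one direction.
\end{prop}

\begin{proof}
Otherwise there are $I$ and $I'$ with $w_I(i,j)<-2/3$ and $w_{I'}(i,j)>2/3$, where $I\cup\{i\}$ lies in a small set avoiding $j$, and $I'\cup\{j\}$ lies in a small set avoiding $i$. By the girth assumption, these two small sets are disjoint and $ij$ is the only edge between them. Also $i\notin I$, since $w_I(i,j)\ne1$. So no edge joins $I$ to $I'$, which contradicts (P2).
\end{proof}

Tame edges give full rank on a small set, by an estimate resembling Hall's condition for fractional matchings.

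\begin{prop}\label{hall}
Let $B$ be a small set, and suppose that each $v\in B$ has a tame edge $(v,v')$ with $v'\notin B$. Then for each $v\in B$ there is a combination $b_v=\sum\lambda_Iw_I$, over independent sets $I\subset B$, with $\sum|\lambda_I|\le12$, such that $b_v(v,v')=1$ and $b_v(t,t')=0$ for all other $t\in B$.
\end{prop}

\begin{proof}
It suffices to show that the convex hull of the vectors $\pm(w_I(t,t'))_{t\in B}$ contains the cube $[-\frac1{12},\frac1{12}]^B$. Equivalently, for each $y\in\RR^B$ we need an independent set $I\subset B$ with
\[
\Bigl|\sum_{t\in B}y_t\,w_I(t,t')\Bigr|\ge\frac{\|y\|_1}{12}.
\]
Changing the sign of $y$ if necessary, we may assume that its positive entries sum to at least $\|y\|_1/2$. The set $B$ induces a tree. Let $p_1\ge p_2$ be the sums of the positive entries on its two color classes, and let $I$ be the set of vertices of the first class at which $y$ is positive.

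The only neighbor of $t'$ in $B$ is $t$. Hence $w_I(t,t')$ is $1$ for $t\in I$, lies in $[-2/3,0]$ for $t\in\partial I$, and is $0$ otherwise. Since $B\cap\partial I$ lies in the second class, the sum is at least $p_1-\frac23p_2\ge p_1/3\ge\|y\|_1/12$.
\end{proof}

The difficulty is that different small sets can depend on one another. We deal with it by letting the span of the probes dictate which small sets to use.

\begin{thm}\label{rank}
For every integer $L\ge4$ there is a graph $H$, with $s$ vertices, such that every system of probes on $H$ spans a space of dimension at least $(1-4/L)s$.
\end{thm}

\begin{proof}
We first choose $H$. For each prime $p\equiv1\pmod4$, Lubotzky, Phillips and Sarnak~\cite{LPS} construct $(p+1)$-regular graphs of arbitrarily large girth in which an independent set contains at most a fraction $2\sqrt p/(p+1)$ of the vertices. Fix a degree $D=p+1$ for which this fraction is at most $1/L^2$, and put
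\[
K=12(D+1)\sqrt L,\qquad\Delta=(D+1)^{2L+1},\qquad J=2L^2\Delta .
\]
Starting from $\eps_0=1$, define for $0\le a<J$
\[
\theta_a=\min\Bigl\{\frac1{4L},\Bigl(\frac{\eps_a}{2K}\Bigr)^2\Bigr\},\qquad
\tau_a=\frac{\theta_a^{L+1}}{5^L},\qquad
\eps_{a+1}=\min\Bigl\{\frac{\eps_a}2,\frac{\eps'_a}{12}\Bigr\},
\]
where $r_a$ and $\eps'_a$ are supplied by Proposition~\ref{global} for $K$, $\Delta$, $C=2D/\tau_a$ and $\eta=1/L$. None of these numbers depends on the girth. Let $H$ be one of the graphs above, with girth so large that every ball of radius $(r_a+1)(2L+1)$ induces a tree, for every $a$. Fix a system of probes on $H$, and note that $\|w_I\|\le K/12$ when $|I|\le L$.

\smallskip
\emph{Step 1: choosing a model.} An \emph{$\eps$-model} is a pair $(U,W)$, where $U\subset V$ and $W$ is a space of vectors on the edges of the induced graph $H[U]$, such that the restriction of every $w_I$ with $|I|\le L$ is within $\eps$ of $W$. Its \emph{cost} is
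\[
\dim W+(1-2/L)\,|V\setminus U|.
\]
Let $c(\eps)$ be the least cost of an $\eps$-model. The span of the probes, with $U=V$, is an $\eps$-model for every $\eps$. So it is enough to show that $c(\eps)\ge(1-4/L)s$ for some $\eps$.

The numbers $c(\eps_a)$ are nondecreasing in $a$, and lie in $[0,s]$ because $U$ may be empty. Hence $c(\eps_{a+1})-c(\eps_a)\le s/J$ for some $a$. Fix this $a$, write $\theta,\tau,r,\eps$ for $\theta_a,\tau_a,r_a,\eps_{a+1}$, and take an $\eps$-model $(U,W)$ of least cost. For the rest of the proof, edges, distances and connectedness refer to $G=H[U]$, and all vectors are restricted to the edges of $G$.

\smallskip
\emph{Step 2: heavy sets are rare.} Call a small set $B\subset U$ \emph{heavy} if there is a space of dimension at least $(1-1/L)|B|$ whose vectors $x$ are supported on the edges meeting $B$ and satisfy $\dist(x,W)\le\theta\|x\|$. Take a maximal family of pairwise disjoint and nonadjacent heavy sets, and let $h$ be the size of its union.

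The spaces belonging to these sets have disjoint supports. Delete the $h$ vertices from $U$, and apply Proposition~\ref{delete} with $m\ge(1-1/L)h$. Since $\eps+\sqrt\theta K\le\eps_a$, the result is an $\eps_a$-model. Its cost is lower by at least
\[
(1-2\theta)(1-1/L)h-(1-2/L)h\ge\frac h{2L}.
\]
By the choice of $a$, we conclude that $h\le2Ls/J=s/(L\Delta)$.

\smallskip
\emph{Step 3: blocks.} Call an edge $ij$ \emph{linked} if some unit vector supported on the edges meeting $\{i,j\}$ is within $\tau$ of $W$. The \emph{blocks} are the connected components of the graph on $U$ formed by the linked edges. We claim that at most $s/L$ vertices lie in blocks of size $L$ or more.

Such a vertex lies in a set $B$ of exactly $L$ vertices connected by linked edges. We show that $B$ contains a heavy set. Suppose that none of its vertices is heavy on its own. The set $B$ induces a tree, all of whose $L-1$ edges are linked. Root this tree, and for each of its edges $e$ let $\xi_e$ be a unit vector witnessing that $e$ is linked. Write $\xi_e=\xi'+\xi''$, where $\xi'$ is the part on the edges at the parent vertex of $e$. That vertex is not heavy, so
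\[
\theta\,(1-\|\xi''\|)\le\theta\|\xi'\|\le\dist(\xi',W)\le\tau+\|\xi''\|,
\]
which gives $\|\xi''\|\ge\theta/4$. The only other vectors $\xi_f$ that can be nonzero on the support of $\xi''$ are those with $f$ below $e$. Thus any combination $y=\sum\alpha_e\xi_e$ satisfies
\[
|\alpha_e|\le\frac4\theta\Bigl(\|y\|+\sum_{f\text{ below }e}|\alpha_f|\Bigr).
\]
Working upward from the leaves, we get $\|\alpha\|_1\le(5/\theta)^L\|y\|$. So the $\xi_e$ are independent, and $\dist(y,W)\le\tau\|\alpha\|_1\le\theta\|y\|$. Hence $B$ itself is heavy.

By maximality of the family in Step 2, every vertex of $B$ is within distance $L$ of its union. There are at most $\Delta h\le s/L$ such vertices, which proves the claim.

Call a block $B$ \emph{usable} if $|B|<L$ and every $v\in B$ has a tame edge $(v,v')$ with $v'\in U\setminus B$. From each unusable block of size less than $L$, choose a vertex with no such edge. By Proposition~\ref{tame}, the chosen vertices form an independent set, so there are at most $s/L^2$ of these blocks. The number $N$ of vertices in usable blocks therefore satisfies
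\[
N\ge|U|-2s/L .
\]

\smallskip
\emph{Step 4: the usable blocks are independent.} Proposition~\ref{hall} provides a vector $b_v$ for each of these $N$ vertices. It has norm at most $K$, lies within $12\eps\le\eps'_a$ of $W$, and is supported on the edges meeting $B\cup\partial B$, where $B$ is the block of $v$ and $\partial B$ is the set of vertices adjacent to $B$. If the supports of $b_v$ and $b_t$ meet, then $v$ and $t$ are within distance $2L+1$. So each index has at most $\Delta$ neighbors.

We verify \eqref{local}. Let $z$ be supported within $r$ steps of $v\in B$, and put $y=\sum z_tb_t$. All the blocks and edges involved lie in the ball of radius $(r+1)(2L+1)$ about $v$, which induces a tree. Removing $B$ from this tree leaves one branch for each edge $ij$ with $i\in B$ and $j\notin B$. Every other block involved lies in a single branch. Let $y_{ij}$ be the part of the sum $y$ contributed by the branch beyond $ij$.

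The vector $y_{ij}$ is supported on edges that meet $\{i,j\}$ or lie in its branch. On the edges of the branch that miss $j$, no other part of the sum contributes, so $y_{ij}$ agrees with $y$ there. Hence $y_{ij}=\varphi_{ij}+\psi_{ij}$, where $\varphi_{ij}$ is the part of $y_{ij}$ on the edges meeting $\{i,j\}$, and $\|\psi_{ij}\|\le\|y\|$. The edge $ij$ leaves a block, so it is not linked, and
\[
\tau\|\varphi_{ij}\|\le\dist(\varphi_{ij},W)\le\|y\|+12\eps\|z\|_1 .
\]
Now evaluate $y$ on the edge $(v,v')$. The block $B$ contributes exactly $z_v$. The only branches that contribute are the at most $D$ branches attached at $v$, and they do so through their vectors $\varphi_{vj}$. Therefore
\[
|z_v|\le\|y\|+\frac D\tau\bigl(\|y\|+12\eps\|z\|_1\bigr)\le\frac{2D}\tau\bigl(\|y\|+\eps'_a\|z\|_1\bigr).
\]

Proposition~\ref{global} now gives $\dim W\ge(1-1/L)N$. The cost of $(U,W)$ is thus at least $(1-2/L)(N+|V\setminus U|)\ge(1-2/L)^2s\ge(1-4/L)s$, as required.
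\end{proof}

\section{Dimension of normed spaces}

In this section we deduce Theorem~\ref{mainthm}. Fix $0<\eta<1/6$. By Theorem~\ref{rank}, we may fix a graph $H=(V,E)$ with $s$ vertices on which every system of probes has rank at least $(1-\eta)s$.

One copy of $H$ needs far more than $s$ probes, and each probe costs a point. Our first task is to make $sM$ points suffice for $M$ copies of $H$.

\begin{defn}
A \emph{design} on $[N]$ is a list of subsets of $[N]$, called \emph{checks}, together with a labeling of the elements of each check by independent sets of $H$. Checks may be empty, and an element may have different labels in different checks.

A \emph{reading} of the design assigns a vector $w_{C,x}\in\RR^E$ to each check $C$ and each $x\in C$, so that (P1) and (P2) hold, for the given labels, within every check. Its \emph{rows} are the vectors in $\RR^N$, one for each check $C$ and directed edge $(i,j)$, equal to $w_{C,x}(i,j)$ at $x\in C$ and to zero outside $C$.
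\end{defn}

\begin{prop}\label{design}
For all large $M$ there is a design on $N=sM$ elements with $M$ checks, no two of which share two elements, such that the rows of every reading span a space of dimension at least $(1-6\eta)N$.
\end{prop}

\begin{proof}
We begin with the constants. Let $q$ be the number of independent sets of $H$. Choose $m$ so that $p=q(1-\eta)^m$ satisfies $2^{s+1}p^\eta\le1/2$, and put $Q=qm$ and $\Delta_0=\lceil4Q^2/\eta\rceil$.

Let $\ell=\lceil(1-\eta)s\rceil$. The systems of probes on $H$ form a compact set of matrices, each of rank at least $\ell$. Their $\ell$-th largest singular values are therefore bounded below by some $\sigma\in(0,1]$. Put
\[
K=Q\sqrt{|E|}/\sigma,\qquad\Delta=sQ\Delta_0,\qquad J=\lceil s\Delta_0/\eta\rceil .
\]
Starting from $\theta_0=\sqrt\eta$, define $\theta_{a+1}=\min\{\theta_a/2,\eps_a/K\}$ for $0\le a<J$, where $r_a$ and $\eps_a$ are supplied by Proposition~\ref{global} for $K$, $\Delta$, $\eta$ and the constant $2Q/\theta_a$. Let $g=4\max_ar_a+4$.

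\smallskip
\emph{The design.} Give each of $M$ checks $m$ slots for each label, and fill the slots with independent uniform elements of $[N]$. Say that a set $Z\subset[N]$ \emph{serves} a check if, for every label, it contains the element in some slot with that label. If $|Z|\ge\eta N$, then $Z$ fails to serve a given check with probability at most $p$. So the probability that some such $Z$ fails to serve $\eta M$ or more checks is at most $2^N2^Mp^{\eta M}\le2^{-M}$.

The element in a given slot fills at most $Q$ other slots on average. A check therefore contains an element that fills more than $\Delta_0$ slots with probability at most $Q^2/\Delta_0\le\eta/4$. With probability at least $3/4$, there are at most $\eta M$ such checks.

Finally, consider the bipartite multigraph with one edge for each slot, joining its check to its element. The expected number of cycles through exactly $t$ checks is at most $Q^{2t}$. For large $M$ it is thus very likely that at most $\eta M$ checks lie on cycles of length at most $g$.

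Fix an outcome with all three properties, and replace the exceptional checks of the last two paragraphs by empty ones. In the resulting design, every element lies in at most $\Delta_0$ checks, the incidence graph has girth greater than $g$, and every set of at least $\eta N$ elements serves at least $(1-3\eta)M$ nonempty checks.

\smallskip
\emph{The rank.} Let $W$ be the span of the rows of a reading, and put $\delta(x)=\dist(e_x,W)$. Then $\sum_x\delta(x)^2=N-\dim W$. If fewer than $\eta N$ elements have $\delta(x)>\theta_0$, this sum is at most $2\eta N$ and we are done. So assume the contrary.

Choose $a$ such that at most $N/J$ elements have $\theta_{a+1}<\delta(x)\le\theta_a$. These elements lie in at most $\Delta_0N/J\le\eta M$ checks. The set $Z=\{x\mid\delta(x)>\theta_a\}$ has at least $\eta N$ elements. Hence at least $(1-4\eta)M$ nonempty checks are served by $Z$ and have $\delta(x)\le\theta_{a+1}$ at all their elements outside $Z$. We use only these checks.

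In such a check, choose one element of $Z$ with each label. The vectors that the reading assigns to them form a system of probes. So there are $\ell$ combinations of the rows of the check, with coefficient vectors of norm at most $1/\sigma$, whose restrictions to the chosen elements are orthonormal. Each combination lies in $W$ and has $\ell_1$-norm at most $K$. Replace its entries outside $Z$ by zero. This gives $\ell$ vectors $b_t$ for each check, of norm at most $K$ and within $K\theta_{a+1}\le\eps_a$ of $W$. Each index has at most $\Delta$ neighbors.

Let $z$ be supported within $r_a$ steps of an index $t_0$ belonging to the check $C$, and put $y=\sum z_tb_t$. The checks and elements involved lie in a ball of the incidence graph that induces a tree. Let $y_C$ be the part of the sum $y$ contributed by $C$. For $x\in C\cap Z$, let $y_x$ be the part contributed by the checks reached from $C$ through $x$. Apart from its entry at $x$, the vector $y_x$ is a restriction of $y$. Therefore
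\[
\theta_a|y_x(x)|\le\delta(x)\,|y_x(x)|\le\|y\|+\eps_a\|z\|_1 .
\]
The vector $y_C$ is supported on $C\cap Z$, where $y_C(x)=y(x)-y_x(x)$. By the orthonormality arranged above,
\[
|z_{t_0}|\le\|y_C\|\le\frac{2Q}{\theta_a}\bigl(\|y\|+\eps_a\|z\|_1\bigr).
\]
This is \eqref{local}. Proposition~\ref{global} gives $\dim W\ge(1-\eta)\,\ell\,(1-4\eta)M\ge(1-6\eta)N$.
\end{proof}

We now build the metric. Take a design as in Proposition~\ref{design}, and an integer $T\ge1/\eta$. The points are divided into layers $X_0,\ldots,X_T$, each a copy of $V\times[N]$. We look at a layer in two ways. The $N$ sets $V\times\{b\}$ are copies of $H$, and two points of a layer are \emph{adjacent} if they are adjacent in one of these copies. The $s$ sets $\{v\}\times[N]$ are copies of the design, and together they carry $sM=N$ checks. For $t<T$, fix a bijection between the $N$ checks in $X_t$ and the $N$ copies of $H$ in $X_{t+1}$.

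Let $x$ lie in a lower layer than $i$. If $x$ belongs, with label $I$, to the check assigned to the copy of $H$ containing $i$, put $u_x(i)=u_I(i)$. Otherwise put $u_x(i)=0$. In particular $u_x(i)=0$ unless the two layers are consecutive. With $\rho_t=4^{t+1}$, define
\[
d(i,x)=\rho_t+\tfrac34\rho_{t-1}\,u_x(i)\qquad\text{for $i\in X_t$ and $x$ in a lower layer.}
\]
For distinct $x,y\in X_t$, define
\[
d(x,y)=\begin{cases}
2\rho_t&\text{if $x$ and $y$ are adjacent,}\\
\tfrac32\rho_t&\text{if they are not, and $u_x(i)u_y(i)=-1$ for some $i$,}\\
\rho_t&\text{otherwise.}
\end{cases}
\]

\begin{prop}\label{metric}
The function $d$ is a metric, with integer values at most $2\rho_T$.
\end{prop}

\begin{proof}
Take three distinct points, and let $X_t$ be the highest layer containing one of them. Distances within $X_t$ lie in $[\rho_t,2\rho_t]$, which settles the case of three points in $X_t$. Distances from $X_t$ to lower layers lie in $[\frac{13}{16}\rho_t,\frac{19}{16}\rho_t]$.

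Suppose $i,j\in X_t$ and $x$ is lower. Then $|d(i,x)-d(j,x)|\le\frac38\rho_t\le d(i,j)$. If $i$ and $j$ are adjacent, then $u_x(i)+u_x(j)\ge0$, so $d(i,x)+d(j,x)\ge2\rho_t$. If they are not, then $d(i,x)+d(j,x)\ge\frac{13}8\rho_t\ge d(i,j)$.

Suppose $i\in X_t$ and $x,y$ are lower. Then $d(x,y)\le\rho_t/2\le d(i,x)+d(i,y)$, and
\[
|d(i,x)-d(i,y)|=\tfrac34\rho_{t-1}\,|u_x(i)-u_y(i)|.
\]
If $|u_x(i)-u_y(i)|=2$, then $x,y\in X_{t-1}$ and $d(x,y)\ge\frac32\rho_{t-1}$. If $|u_x(i)-u_y(i)|=1$, then one of the two points is in $X_{t-1}$, so $d(x,y)\ge\frac{13}{16}\rho_{t-1}$. In both cases $|d(i,x)-d(i,y)|\le d(x,y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Let $F$ be a space of functions of dimension $k(d)+1$, as in Proposition~\ref{functions}. For adjacent $i,j\in X_{t+1}$, choose $f_{ij}\in F$ attaining $ij$. Adding a constant, we may assume that $f_{ij}(i)=\rho_{t+1}$ and $f_{ij}(j)=-\rho_{t+1}$, and we take $f_{ji}=-f_{ij}$. For $x$ in a layer below $X_{t+1}$, the Lipschitz condition at $i$ and at $j$ gives
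\begin{equation}\label{sandwich}
-\tfrac34\rho_t\,u_x(i)\le f_{ij}(x)\le\tfrac34\rho_t\,u_x(j).
\end{equation}
Thus $f_{ij}$ vanishes on $X_0,\ldots,X_{t-1}$. On $X_t$, it vanishes outside the check $C$ assigned to the copy of $H$ containing $i$ and $j$.

For $x\in C$, put $w_{C,x}(i,j)=f_{ij}(x)/(\frac34\rho_t)$. We claim that this is a reading of each copy of the design in $X_t$. Condition (P1) is \eqref{sandwich}. For (P2), let $x\ne y$ be elements of $C$ whose labels are not joined by an edge. They lie in different copies of $H$, so they are not adjacent. They share no other check, so the product $u_xu_y$ is nowhere $-1$. Hence $d(x,y)=\rho_t$, and (P2) is the Lipschitz condition for $x$ and $y$.

Apply Proposition~\ref{design} to the $s$ disjoint copies of the design. The functions $f_{ij}$ with $i,j\in X_{t+1}$, restricted to $X_t$, span a space of dimension at least $(1-6\eta)sN$. Since they vanish on all earlier layers, these dimensions add over $t=0,\ldots,T-1$. The number of points is $n_0=(T+1)sN$, so
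\[
k(d)+1\ge(1-6\eta)\,TsN\ge(1-7\eta)\,n_0 .
\]

The numbers $s$ and $T$ depend only on $\eta$, and $n_0=(T+1)s^2M$, where $M$ is any large integer. Given a large $n$, take $M$ maximal with $n_0\le n$, and add $n-n_0$ points at distance $2\rho_T$ from all other points. This does not lower the linear dimension, which is therefore at least $(1-8\eta)n$ once $n$ is large. Since $\eta$ was arbitrary and $k(n)\le n-1$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{maincor}]
If a $k$-dimensional space contains every $n$-point metric, then $k\ge k(n)=n-o(n)$. On the other hand, $\ell_\infty^k$ contains every metric on $k+1$ points. This proves (a).

By Proposition~\ref{functions}, the metrics with $k(d)=k(n)$ form a nonempty relatively open subset of the cone of metrics, so some of them are generic. A tight span contains its metric isometrically, and has dimension at most $n/2$ by~\cite{Dev}. This proves (b).
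\end{proof}

So the freedom to choose the norm makes no difference to the leading term. Our argument passes through several nested choices of scale and gives no useful estimate for $n-k(n)$. It would be interesting to know whether this difference is logarithmic, as it is at most for $\ell_\infty$, or whether general norms can save a power of $n$.

\end{document}
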